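\documentclass[12pt]{article}
\usepackage{amsmath,amsfonts,amsthm,amssymb}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{pro}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{ex}[thm]{Example}
\numberwithin{equation}{section}

\newcommand{\FF}{{\mathbb{F}}}
\newcommand{\ZZ}{{\mathbb{Z}}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\hS}{\widehat S}

\begin{document}

\title{Bocksteins and Integral Cohomology of Central Extensions of
Elementary Abelian 2-Groups}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
For every central extension $0\to V\to G\to W\to 0$ of elementary
abelian $2$-groups, we give an explicit complex of polynomials which
computes the integral cohomology of $G$. From it we calculate the
Bocksteins of the polynomial generators of $H^*(G,\FF_2)$ for all
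Bockstein closed extensions. Pakianathan and Yal\c c\i n did this for
$2$-power exact extensions, up to an undetermined term $\eta$. We find
$\eta$, show that its obstruction class can be nonzero, and determine
exactly when their formula holds. We also construct Bockstein closed
extensions whose Eilenberg-Moore spectral sequence does not collapse at
$E_2$, answering a question of Adem and Pakianathan at the prime $2$.
\end{abstract}

\section{Introduction}\label{sect:intro}

Consider a central extension
$$E:0\to V\to G\to W\to 0$$
of elementary abelian $2$-groups, with $\dim W=m$ and $\dim V=n$. Put
$S=H^*(W,\FF_2)=\FF_2[x_1,\dots,x_m]$ and write the extension class as
a column $q$ of quadratic forms $q_1,\dots,q_n$. These generate an ideal
$I\subseteq S$, and we set $A=S/I$. One calls $E$ \emph{Bockstein
closed} if $\beta(q)=Lq$ for some matrix $L$ of linear forms, and any
such $L$ is a \emph{binding matrix}. One calls $E$ \emph{$2$-power
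exact} if $m=n$, $V$ is the Frattini subgroup, and every involution of
$G$ lies in $V$. Under both conditions, $q_1,\dots,q_n$ is a regular
sequence \cite[Prop.~7.8]{PY07}.

For such extensions $H^*(G,\FF_2)\cong A\otimes\FF_2[s_1,\dots,s_n]$
with $|s_i|=2$ (see \cite{PY10}, and compare \cite{MiSy,Rusin}).
Following work of Browder and Pakianathan \cite{BrPa} at odd primes,
Pakianathan and Yal\c c\i n \cite[Thm.~1.1]{PY10} proved that
\begin{equation}\label{eqn:PY}
\beta(s)=Ls+\eta
\end{equation}
for some column $\eta$ inflated from $W$. Their spectral sequence
argument does not determine $\eta$. They showed that its class $[\eta]$,
taken modulo the columns $\beta(\xi)+L\xi$, is the obstruction to a
uniform double lifting of $E$. They also described the second page of the
Bockstein spectral sequence when $[\eta]=0$.

In this paper we remove the $2$-power exactness hypothesis and calculate
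$\eta$. Both results come from a complex which exists for every $E$. Let
$$\hS=\ZZ\langle x_1,\dots,x_m\rangle/(x_ax_b+x_bx_a : a\ne b),$$
and let $D$ be the graded derivation with $Dx_a=x_a^2$. Modulo $2$, the
pair $(\hS,D)$ becomes $(S,\beta)$.

\begin{thm}\label{thm:model}
Let $E$ be any central extension as above. Formulas
\eqref{eqn:tau} and \eqref{eqn:d} define a differential on
$$M=\hS\otimes\Lambda(t_1,\dots,t_n)\otimes\ZZ[u_1,\dots,u_n],
\qquad |t_i|=1,\ |u_i|=2,$$
and $M$ is quasi-isomorphic to $C^*(G,\ZZ)$. The resulting isomorphism
$H^*(M/2)\cong H^*(G,\FF_2)$ is $S$-linear and identifies all pages of
the Bockstein spectral sequences. Filtering $M/2$ by degree in $S$ gives
the Lyndon-Hochschild-Serre (LHS) spectral sequence of $E$ from $E_2$ on.
\end{thm}

The complex $M/2$ has a subcomplex $K=S\otimes\Lambda(t_1,\dots,t_n)$,
which is the Koszul complex of $q$ with explicit higher terms added to
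its differential. Given a binding matrix $L$, lift $q$ and $L$ to
$\hat q$ and $\hat L$ over $\hS$, using the same $\hat q$ as in the
definition of $M$, and put
$$r=\tfrac12\bigl(D\hat q+\hat L\hat q\bigr)\bmod 2 .$$
Write $\partial_a$ for $\partial/\partial x_a$. A matrix over $\FF_2$ is
\emph{alternating} if it is symmetric with zero diagonal. Our main result
is the following.

\begin{thm}\label{thm:main}
Let $E$ be any Bockstein closed extension and $L$ any binding matrix.
\begin{enumerate}
\item[(i)] The classes $s=[u+Lt]$ restrict to the squares of the
coordinates of $V$, and multiplication is an isomorphism of $S$-modules
$$H^*(K)\otimes\FF_2[s_1,\dots,s_n]\cong H^*(G,\FF_2).$$
\item[(ii)] We have $\beta(s)=Ls+\bigl[\,r+(\beta(L)+L^2)\,t\,\bigr]$.
\item[(iii)] The last term is inflated from $W$ if and only if there are
alternating matrices $T^1,\dots,T^n$ over $\FF_2$ with
\begin{equation}\label{eqn:flat}
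(\beta(L)+L^2)_{kj}=\sum_iT^k_{ij}\,q_i\qquad\text{for all }k,j.
\end{equation}
In that case \eqref{eqn:PY} holds with
\begin{equation}\label{eqn:eta}
\eta_k=r_k+\sum_{i<j}T^k_{ij}\sum_a x_a\,\partial_aq_i\,\partial_aq_j .
\end{equation}
If no binding matrix satisfies \eqref{eqn:flat}, then \eqref{eqn:PY}
fails for every $s$ with the restrictions in (i) and every matrix of
linear forms.
\item[(iv)] If $q_1,\dots,q_n$ is a regular sequence, then
\eqref{eqn:flat} holds, $H^*(K)=A$, and (i) is an isomorphism of
algebras.
\end{enumerate}
\end{thm}

Part (iv) contains the theorem of Pakianathan and Yal\c c\i n. Together
with \eqref{eqn:eta}, it gives the whole Steenrod action on
$H^*(G,\FF_2)$ in terms of $q$. The next theorem shows that none of the
extra terms can be dropped.

\begin{thm}\label{thm:sharp}
\begin{enumerate}
\item[(a)] There is a Bockstein closed extension with $|G|=2^{13}$ for
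which no binding matrix satisfies \eqref{eqn:flat}.
\item[(b)] There is a Bockstein closed $2$-power exact extension with
$|G|=2^{48}$ and $[\eta]\ne0$.
\item[(c)] For every $N=2^j\ge2$, there is a Bockstein closed extension
whose mod-$2$ LHS spectral sequence has $d_{N+1}\neq0$. For this
extension $A\to H^*(G,\FF_2)$ is not injective, and the Eilenberg-Moore
spectral sequence does not collapse at $E_2$.
\end{enumerate}
\end{thm}

Adem and Pakianathan \cite[Question~6.1]{AP} asked whether the
Eilenberg-Moore spectral sequence of a central extension of elementary
abelian $p$-groups can fail to collapse at $E_2$; see also \cite{Adem}.
Part (c) shows that it can for $p=2$. An example among two-stage
Postnikov systems was found by Schochet \cite{Schochet}. In the other
direction, Proposition \ref{pro:collapse} gives a condition for collapse.
It applies to the universal $W$-groups of Adem, Karagueuzian and
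Min\'a\v c, but we do not decide their collapse conjecture for all
$W$-groups \cite[Conj.~7.1]{AKM}.

Complexes of the size of $M$ go back to Wall \cite{Wall}, and
Huebschmann \cite{Hueb} constructed small resolutions for groups of class
two by perturbation theory. The idea of twisting a Koszul complex by
iterated cup-one products is due to Gugenheim and May \cite{GM}; see also
Franz \cite{Franz}. For tori those products can be made to vanish. For $W$
they cannot, and our main step is to evaluate them by a recursion inside
$\hS$. We do not construct a product on $M$. When $q$ is not a regular
sequence, we therefore obtain the cup product only to the extent stated in
Theorem \ref{thm:main}(i).

We define $M$ in Section \ref{sect:complex} and prove Theorem
\ref{thm:model} in Section \ref{sect:model}. Section \ref{sect:bockstein}
contains the proofs of Theorem \ref{thm:main} and Theorem
\ref{thm:sharp}(a). Parts (b) and (c) are proved in Sections
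\ref{sect:lifting} and \ref{sect:SS}.

\section{The complex of a central extension}\label{sect:complex}

The monomials $x_1^{\alpha_1}\cdots x_m^{\alpha_m}$ form a basis of
$\hS$. We give $\hS$ the differential $d=2D$. Let $\pi_a$ be the
projection onto the span of the monomials in which $x_a$ has odd
exponent. Modulo $2$ we have $\pi_a=x_a\partial_a$.

Let $F=\Lambda(t_1,\dots,t_n)\otimes\ZZ[u_1,\dots,u_n]$, with the
differential $\partial t_i=2u_i$, $\partial u_i=0$. We call the $t_i$ and
$u_i$ \emph{letters}. The \emph{ordered words}
$$t_1^{\epsilon_1}u_1^{k_1}\cdots t_n^{\epsilon_n}u_n^{k_n},
\qquad \epsilon_i\in\{0,1\},\ k_i\ge0,$$
form a basis of $F$, and $|w|$ denotes the degree of a word $w$. A
\emph{splitting} $(w_1,\dots,w_k)$ of $w$ is a distribution of its
positions among $k$ subwords, which may be empty. Its sign
$\varepsilon(w_1,\dots,w_k)$ is the sign of the resulting permutation of
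the letters of odd degree.

Choose integers $q_i^{ab}$ with $q_i=\sum_{a,b}q_i^{ab}x_ax_b$ in $S$,
and define noncommutative polynomials
$$c(t_i)=\sum_{a,b}q_i^{ab}x_ax_b,\qquad
c(u_i)=\sum_{a,b}q_i^{ab}(x_ax_bx_b-x_ax_ax_b).$$
Their images in $\hS$ are $\hat q_i$ and $-D\hat q_i$.

We define $\tau(w)\in\hS^{|w|+1}$ for nonempty ordered words by induction
on length. Put
$$X_a(\emptyset)=x_a,\qquad X_a(w)=-\pi_a\tau(w)\quad(w\ne\emptyset).$$
If $\xi$ is a letter and
$c(\xi)=\sum\lambda_{a_1\dots a_k}x_{a_1}\cdots x_{a_k}$, where $k=2$ or
$3$, then
\begin{equation}\label{eqn:tau}
\tau(w\xi)=\sum_{a_1,\dots,a_k}\lambda_{a_1\dots a_k}
\sum_{(w_1,\dots,w_k)}(-1)^{|w_2|}\varepsilon(w_1,\dots,w_k)\,
X_{a_1}(w_1)\cdots X_{a_k}(w_k).
\end{equation}
The inner sum is over the splittings of $w$. For $w=\emptyset$ this gives
$\tau(t_i)=\hat q_i$ and $\tau(u_i)=-D\hat q_i$. On $M=\hS\otimes F$ we set
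\begin{equation}\label{eqn:d}
d(fw)=(df)\,w+(-1)^{|f|}f\Bigl(\partial w+
\sum_{(w',w''),\ w'\ne\emptyset}\varepsilon(w',w'')\,\tau(w')\,w''\Bigr).
\end{equation}
In $M/2$ the differential is $S$-linear, and the first cases are
\begin{equation}\label{eqn:low}
dt_i=q_i,\quad du_i=\beta(q_i),\quad
d(t_it_j)=q_it_j+q_jt_i+\sum_ax_a\,\partial_aq_i\,\partial_aq_j .
\end{equation}

\section{Proof of Theorem \ref{thm:model}}\label{sect:model}

We use normalized inhomogeneous cochains, with integer coefficients unless
stated otherwise. The cup product is
$(ff')(g_1,\dots)=f(g_1,\dots,g_p)f'(g_{p+1},\dots)$ for $|f|=p$. Brackets
denote graded commutators, and $C^*(W)$ is regarded as a subalgebra of
$C^*(G)$.

For $|f|=p$ and $|c|=k\ge1$, define
\begin{multline*}
(f\circ c)(g_1,\dots,g_{p+k-1})\\
=\sum_{i=1}^p(-1)^{(i-1)(k-1)}
f(g_1,\dots,g_i\cdots g_{i+k-1},\dots,g_{p+k-1})\,c(g_i,\dots,g_{i+k-1}).
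\end{multline*}
Up to sign this is the cup-one product. It is clear from the definition
that $f\mapsto f\circ c$ is a graded derivation of degree $k-1$. We also
have Gerstenhaber's identity \cite{Ger}
\begin{equation}\label{eqn:Ger}
\delta(f\circ c)=f\circ\delta c+(-1)^{k-1}(\delta f)\circ c+(-1)^k[c,f].
\end{equation}
By the derivation property, it suffices to check this identity on
$1$-cochains $f$, which generate the cochain algebra.

\subsection{A twisted tensor product}

Regard $x_a$ as the $1$-cochain on $W$ with values in $\{0,1\}$, so that
$\delta x_a=2x_a^2$. Then $c(t_i)$ and $c(u_i)$ become cochains on $W$,
and $\delta c(\xi)=-c(\partial\xi)$ for each letter $\xi$.

Realize $G$ as $V\times W$ with the factor set $(c(t_i)\bmod2)_i$. Let
$\tilde t_i:G\to\{0,1\}$ be the $i$-th coordinate of $V$, and put
$\tilde u_i=(\delta\tilde t_i-c(t_i))/2$. This is an integral cochain, and
\begin{equation}\label{eqn:transgress}
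\delta\tilde\xi=\widetilde{\partial\xi}+c(\xi)
\end{equation}
for each letter $\xi$. Define derivations of degree $|\xi|$ on $C^*(G)$ by
$$\phi_\xi(f)=-f\circ c(\xi),\qquad\Theta_\xi=(-1)^{|\xi|}\phi_\xi .$$
They preserve $C^*(W)$, and \eqref{eqn:Ger} becomes
\begin{equation}\label{eqn:Theta}
[\delta,\Theta_\xi]=\Theta_{\partial\xi}+[c(\xi),-].
\end{equation}

Let $\mathcal D$ be the algebra generated by $C^*(W)$ and the letters,
subject to the relations $[\xi,f]=\Theta_\xi(f)$. It is the smash product
of $C^*(W)$ with the free algebra on the letters, so it is a free left
$C^*(W)$-module on the set of all words. Put $df=\delta f$ and
$d\xi=\partial\xi+c(\xi)$. By \eqref{eqn:Theta} this respects the
relations, and $d^2\xi=c(\partial\xi)+\delta c(\xi)=0$. So $\mathcal D$ is
a differential graded algebra.

\begin{lem}\label{lem:dw}
For $w=\xi_1\cdots\xi_l$ put $\phi_w=\phi_{\xi_1}\cdots\phi_{\xi_l}$ and
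$c(w\xi)=\phi_w(c(\xi))$. Then in $\mathcal D$ we have
$$dw=\partial w+\sum_{(w',w''),\ w'\ne\emptyset}
\varepsilon(w',w'')\,c(w')\,w''.$$
\end{lem}

\begin{proof}
Use induction on length, together with
$d(\xi w)=(\partial\xi+c(\xi))w+(-1)^{|\xi|}\xi\,dw$. Since
$|c(w')|=|w'|+1$, the defining relation gives
$$(-1)^{|\xi|}\xi\,c(w')\,w''
=c(\xi w')\,w''+(-1)^{|\xi||w'|}c(w')\,\xi w''.$$
These are the terms for the splittings $(\xi w',w'')$ and
$(w',\xi w'')$. The term $c(\xi)w$ accounts for the splitting $(\xi,w)$.
\end{proof}

The span of the ordered words is closed under $\partial$ and under taking
subwords. Hence $\mathcal C=C^*(W)\otimes F$ is a subcomplex of
$\mathcal D$.

Let $C^*(W)$ act on $C^*(G)$ by left multiplication, and let $\xi$ act by
$$P_\xi(h)=(-1)^{|\xi||h|}h\,\tilde\xi+\Theta_\xi(h).$$
The relations of $\mathcal D$ hold because $\Theta_\xi$ is a derivation.
Equations \eqref{eqn:transgress} and \eqref{eqn:Theta} give
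$[\delta,P_\xi](h)=P_{\partial\xi}(h)+c(\xi)h$. So $C^*(G)$ is a
differential graded $\mathcal D$-module, and acting on the cocycle $1$
defines a $C^*(W)$-linear chain map $\Phi:\mathcal C\to C^*(G)$.

\begin{lem}\label{lem:compare}
With coefficients in $\ZZ$ or $\FF_2$, the map $\Phi$ is a
quasi-isomorphism. It identifies the spectral sequence of the filtration
$C^{\ge p}(W)\otimes F$ with the LHS spectral sequence from $E_1$ on.
\end{lem}

\begin{proof}
Filter $C^*(G)$ by the cochains which vanish whenever fewer than $p$
arguments lie outside $V$. This multiplicative filtration gives the LHS
spectral sequence \cite{HS}. Since $V$ is central,
$E_1=C^*(W)\otimes H^*(V)$ as a $C^*(W)$-module, and the identification
$E_1^{0,*}=H^*(V)$ is given by restriction.

For $\mathcal C$ we have $E_1=C^*(W)\otimes H^*(F)$. The map $\Phi$ is
filtered and $C^*(W)$-linear. It is therefore enough to show that
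$w\mapsto\Phi(w)|_V$ is a quasi-isomorphism $F\to C^*(V)$.

Each $c(\xi)$ restricts to zero on $V$, and $\tilde u_i$ restricts to
$\tilde t_i^{\,2}$. So $\Phi(w)|_V$ is the product of the restricted
letters in reverse order, with the Koszul sign. The assignment
$t_i^\epsilon u_i^k\mapsto\tilde t_i^{\,2k+\epsilon}$ identifies
$\Lambda(t_i)\otimes\ZZ[u_i]$ with the complex $C^*(\ZZ/2)$. Our map is
thus the cross product $C^*(\ZZ/2)^{\otimes n}\to C^*(V)$, which is a
quasi-isomorphism by the Eilenberg-Zilber theorem.
\end{proof}

\subsection{Evaluation of the cup-one products}

Let $e_1,\dots,e_m$ be the basis of $W$ dual to the $x_a$. The dual of the
shuffle map is
$$\nabla:C^*(W)\to\hS,\qquad
\nabla f=\sum_{a_1,\dots,a_p}f(e_{a_1},\dots,e_{a_p})\,x_{a_1}\cdots x_{a_p}.$$
It is multiplicative and sends $x_a$ to $x_a$. For a $1$-cochain $f$,
anticommutativity gives $\nabla\delta f=2\sum_af(e_a)x_a^2=d\nabla f$, so
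$\nabla$ is a chain map. The cross product
$\hS=C^*(\ZZ/2)^{\otimes m}\to C^*(W)$ is a section of $\nabla$. Hence
$\nabla$ is a quasi-isomorphism.

\begin{lem}\label{lem:evaluate}
For every nonempty ordered word $w$, we have $\nabla c(w)=\tau(w)$.
\end{lem}

\begin{proof}
Define an operator on cochains by
$$(\Pi_af)(g_1,\dots,g_p)=x_a(g_1\cdots g_p)\,f(g_1,\dots,g_p).$$
It has three properties.
\begin{enumerate}
\item[(1)] $x_a\circ f=\Pi_af$, by the definition of $\circ$.
\item[(2)] $(\Pi_af)\circ c=\Pi_a(f\circ c)$, because multiplying adjacent
arguments does not change the product of all the arguments.
\item[(3)] $\nabla\Pi_a=\pi_a\nabla$, because
$x_a(e_{a_1}+\dots+e_{a_p})$ is the parity of the number of occurrences
of $a$ among $a_1,\dots,a_p$.
\end{enumerate}
By (1) and (2), a nonempty word $v=v'\xi$ satisfies
$$\phi_v(x_a)=-\phi_{v'}(\Pi_ac(\xi))=-\Pi_ac(v).$$
By (3), we get $\nabla\phi_v(x_a)=X_a(v)$ whenever the lemma holds for
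$v$. The Leibniz rule gives
$$\phi_w(x_{a_1}\cdots x_{a_k})=\sum_{(w_1,\dots,w_k)}
(-1)^{\sum_j(j-1)|w_j|}\varepsilon(w_1,\dots,w_k)\,
\phi_{w_1}(x_{a_1})\cdots\phi_{w_k}(x_{a_k}).$$
For $k\le3$ the first sign is $(-1)^{|w_2|}$. Applying $\nabla$ to
$c(w\xi)=\phi_w(c(\xi))$ now gives \eqref{eqn:tau}, and the lemma follows
by induction on length.
\end{proof}

By Lemmas \ref{lem:dw} and \ref{lem:evaluate}, the complex
$\hS\otimes_{C^*(W)}\mathcal C$ is $M$ with the differential
\eqref{eqn:d}. In particular $d^2=0$. The map
$\nabla\otimes1:\mathcal C\to M$ is filtered, and on $E_1$ it is
$$C^*(W)\otimes H^*(F)\to\hS\otimes H^*(F).$$
Every $c(w)$ has degree at least $2$, so $d_1$ acts only on the first
factor. A quasi-isomorphism of bounded below complexes of free abelian
groups is a homotopy equivalence, so the map is an isomorphism on $E_2$.
The same argument applies modulo $2$.

We have thus constructed $C^*(W)$-linear quasi-isomorphisms
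$$C^*(G)\longleftarrow\mathcal C\longrightarrow M$$
between complexes of free abelian groups, and both induce isomorphisms on
$E_2$. This proves Theorem \ref{thm:model}.\qed

\section{Bockstein closed extensions}\label{sect:bockstein}

\begin{proof}[Proof of Theorem \ref{thm:main}]
(i) By \eqref{eqn:low}, we have $d(u+Lt)=\beta(q)+Lq=0$ in $M/2$. The
proof of Lemma \ref{lem:compare} shows that $s_i$ restricts to the square
of the $i$-th coordinate of $V$.

Choose cocycles $\tilde s_i\in C^2(G,\FF_2)$ representing the $s_i$. Let
$\mathcal K\subseteq\mathcal C/2$ be the subcomplex spanned over
$C^*(W,\FF_2)$ by the ordered words in the $t_i$. Consider the
$C^*(W)$-linear chain map
$$\mathcal K\otimes\FF_2[s]\to C^*(G,\FF_2),\qquad
z\otimes s^\alpha\mapsto
\Phi(z)\,\tilde s_1^{\alpha_1}\cdots\tilde s_n^{\alpha_n}.$$
Restriction to $V$ sends the elements $t_1^{\epsilon_1}\cdots
t_n^{\epsilon_n}s^\alpha$ to the monomial basis of $H^*(V,\FF_2)$. As in
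Lemma \ref{lem:compare}, the map is therefore a quasi-isomorphism. So is
$\nabla\otimes1:\mathcal K\to K$, by the argument used for
$\mathcal C\to M$.

(ii) In the integral complex $M$ we have
$$d(u+\hat Lt)=-D\hat q+2(D\hat L)t-\hat L(2u+\hat q).$$
Dividing by $2$ and reducing modulo $2$, we find that $\beta(s)$ is
represented by
$$r+\beta(L)t+Lu=L(u+Lt)+r+(\beta(L)+L^2)t .$$

(iii) The inflated classes are those represented by elements of $S$. By
\eqref{eqn:low}, a coboundary of degree $3$ in $M/2$ is the sum of an
element of $S$ and an element $\sum_{i,j}T_{ij}q_it_j$ with $T$
alternating. Every alternating $T$ occurs, in the coboundary of
$\sum_{i<j}T_{ij}t_it_j$. This proves the criterion \eqref{eqn:flat}.
Adding $d(\sum_{i<j}T^k_{ij}t_it_j)$ to the $k$-th entry of the cocycle in
(ii) gives \eqref{eqn:eta}.

Now let $s'$ be any column with the restrictions in (i). It is
represented by a cocycle $u+L't+\xi$, where $L'$ is a matrix of linear
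forms and $\xi$ has entries in $S^2$. The cocycle condition says that $L'$
is a binding matrix. Suppose that $\beta(s')+L''s'$ is inflated for some
matrix $L''$ of linear forms. By (ii), this class is represented by
$(L'+L'')u$ plus terms without $u$. Coboundaries of degree $3$ do not
involve $u$, so $L''=L'$. It follows that $L'$ satisfies \eqref{eqn:flat}.

(iv) Applying $\beta$ to $\beta(q)=Lq$ gives $(\beta(L)+L^2)q=0$. Every
syzygy of a regular sequence is a Koszul boundary, so \eqref{eqn:flat}
holds. Filter $K$ by word length. The associated spectral sequence passes
through the Koszul homology of $q$, which is $A$ in length zero and
vanishes elsewhere. Hence $H^*(K)=A$. The map in (i) is then given by
inflation and products with the $s_i$, so it is a map of algebras.
\end{proof}

The following example proves Theorem \ref{thm:sharp}(a).

\begin{ex}
Let $S=\FF_2[a,b,c,y,v,z]$ and
$$q=(a^2,\ b^2,\ c^2,\ y^2+ab,\ v^2+ay,\ z^2+cv,\ ac).$$
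The first three entries have zero Bockstein, and
\begin{align*}
\beta(q_4)&=bq_1+aq_2,& \beta(q_5)&=(y+b)q_1+aq_4,\\
\beta(q_6)&=vq_3+cq_5+yq_7,& \beta(q_7)&=cq_1+aq_3 .
\end{align*}
So the extension is Bockstein closed, and these equations give one
binding matrix.

The forms $q_1,\dots,q_6$ are a regular sequence, and the squarefree
monomials form a basis of the quotient by them. A linear form which kills
$ac$ in this quotient therefore lies in the span of $a$ and $c$. A regular
sequence of quadrics has no linear syzygy, so the linear syzygies of $q$
are spanned by $cq_1+aq_7=0$ and $aq_3+cq_7=0$.

Thus any binding matrix $L$ differs from the one above by a matrix with
entries in the span of $a$ and $c$. In particular, neither row $6$ nor
column $7$ of $L$ involves $b$. Modulo $(a,c)$ we have $L_{66}=0$, and the
only nonzero entry in column $7$ is $L_{67}=y$. Hence
$(\beta(L)+L^2)_{67}$ contains the monomial $y^2$ but not $ab$. It is not
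a linear combination of the $q_i$, so \eqref{eqn:flat} fails.
\end{ex}

\section{An extension with no uniform double lifting}\label{sect:lifting}

We now prove Theorem \ref{thm:sharp}(b). By \cite[Thm.~1.2]{PY10}, the
extension we construct has no uniform double lifting. The obstruction is a
parity conflict between the rows and columns of a $3\times3$ array, as in
the Mermin-Peres square \cite{Mermin}.

Take $24$ variables $x_{ij}$, $y_{ij}$, $z_i$, $z'_j$, with
$i,j\in\ZZ/3$. In $\hS$ put
$$\omega_{ij}=x_{i+1,j+1}\,x_{i+2,j+2}+x_{i+1,j+2}\,x_{i+2,j+1}.$$
The entries of $\hat q$ are indexed by the variables, and they are
$$x_{ij}^2,\qquad y_{ij}^2+\omega_{ij},\qquad
z_i^2+\sum_jx_{i+1,j}\,y_{ij},\qquad
z_j'^{\,2}+\sum_ix_{i,j+1}\,y_{ij}.$$
Their reductions have no nonzero common zero over any field of
characteristic $2$. They therefore form a regular sequence, and the
extension is $2$-power exact.

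Define $\hat L$ as follows. For each term $vv'$ with $v\ne v'$ in
$\hat q_k$, as written above, add $v$ to the entry $(k,v')$ and $-v'$ to
the entry $(k,v)$. Here $v$ is always an $x$-variable, so $\hat q_v=v^2$.
Since $D(vv')=v^2v'-vv'^2$ and squares are central, this term contributes
$v(\hat q_{v'}-v'^2)$ to the $k$-th entry of $D\hat q+\hat L\hat q$. So
the entries indexed by $x$- and $y$-variables vanish. By
anticommutativity, the entries indexed by $z_i$ and $z_j'$ are
$$\sum_jx_{i+1,j}\,\omega_{ij}=0,\qquad
\sum_ix_{i,j+1}\,\omega_{ij}
=2\sum_ix_{i,j+1}\,x_{i+1,j+1}\,x_{i+2,j+2}.$$
Hence the extension is Bockstein closed, and the only nonzero entries of
$r$ are
$$r_{z_j'}=\sum_ix_{i,j+1}\,x_{i+1,j+1}\,x_{i+2,j+2}.$$

The $z$-columns of $L$ vanish. The $y$-columns have nonzero entries only
in the $z$-rows, and these entries are $x$-variables. So in the $y$- and
$z$-columns, each entry of $\beta(L)+L^2$ is zero or some $x_{ij}^2$. It
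follows that $T^k_{vv'}=0$ unless $v$ or $v'$ is an $x$-variable. The
forms $x_{ij}^2$ have zero partial derivatives, so \eqref{eqn:eta} gives
$\eta=r$.

It remains to show that $r$ is not congruent modulo $I$ to any column
$\beta(\xi)+L\xi$ with $\xi$ quadratic. Grade $\FF_2[x_{ij}]$ by rows and
columns. Define functionals $\varphi_i$ and $\varphi'_j$ on $S^3$ by
setting all $y$- and $z$-variables equal to zero and then adding the
coefficients of the monomials of a fixed multidegree:
\begin{itemize}
\item for $\varphi_i$, row $i+1$ twice, row $i+2$ once, and each column
once;
\item for $\varphi'_j$, column $j+1$ twice, column $j+2$ once, and each
row once.
\end{itemize}
In each case there are three such monomials, all squarefree. So the
functionals vanish on multiples of squares, and hence on $\beta(S^2)$.
They also vanish on multiples of $\omega_{ij}$, which is a sum of two
monomials of the same multidegree. Thus they vanish on $I$.

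For a column $\zeta$ of cubic forms, put
$\varphi(\zeta)=\sum_i\varphi_i(\zeta_{z_i})+\sum_j\varphi'_j(\zeta_{z'_j})$.
In the $z$-rows of $L$, the entries in the $x$-columns are $y$-variables
or zero, and they contribute nothing. Therefore
$$\varphi(\beta(\xi)+L\xi)=\sum_{i,j}\Bigl(
\varphi_i(x_{i+1,j}\,\xi_{y_{ij}})+\varphi'_j(x_{i,j+1}\,\xi_{y_{ij}})\Bigr).$$
Both terms in the parentheses equal the sum of the coefficients in
$\xi_{y_{ij}}$ of the two monomials of $\omega_{ij}$. So the total is
zero. On the other hand, $\varphi(r)=3\cdot3=1$ in $\FF_2$. Hence
$[\eta]\ne0$.\qed

\section{The LHS and Eilenberg-Moore spectral sequences}\label{sect:SS}

In this section we work modulo $2$, and $t_J$ denotes $\prod_{i\in J}t_i$.
We will use the fact that $X_a(w)$ is always divisible by $x_a$.

\begin{pro}\label{pro:collapse}
Suppose that $E$ is Bockstein closed and that $\tau(t_J)\in I$ for every
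nonempty $J$. Then $K$ is isomorphic to the Koszul complex of $q$, and the
LHS spectral sequence collapses at $E_3$. The hypothesis holds if $A$
vanishes in degree $3$, or if every $q_i$ is a monomial.
\end{pro}

\begin{proof}
The $S$-dual of $K$ is $S[\epsilon_1,\dots,\epsilon_n]/(\epsilon_i^2)$,
and its differential is multiplication by $\sum_J\tau(t_J)\epsilon_J$. For
$|J|\ge2$, write $\tau(t_J)=\sum_if_{iJ}q_i$ with $f_{iJ}$ homogeneous. In
characteristic $2$, the elements
$\epsilon_i+\sum_{|J|\ge2}f_{iJ}\epsilon_J$ have square zero. Substituting
them for the $\epsilon_i$ therefore defines a graded $S$-algebra
automorphism. It takes $\sum_iq_i\epsilon_i$ to
$\sum_J\tau(t_J)\epsilon_J$, which proves the first claim.

The page $E_3$ is the Koszul homology tensored with $\FF_2[u]$. By Theorem
\ref{thm:main}(i), it has the same Poincar\'e series as $H^*(G,\FF_2)$, so
$E_3=E_\infty$.

Finally, $\tau(t_J)$ has degree at least $3$ when $|J|\ge2$. If
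$q_i=x_ax_b$, take $c(t_i)=x_ax_b$. Then \eqref{eqn:tau} shows that
$\tau(wt_i)$ is divisible by $q_i$.
\end{proof}

The examples below use Frobenius twists of a linear form. They were
suggested by the dependence of tensor products of $W$-modules on the choice
of coproduct, as studied by Carlson and Iyengar \cite{CI}.

\begin{proof}[Proof of Theorem \ref{thm:sharp}(c)]
Put $k=2N-1$. Choose a finite field $\FF$ of characteristic $2$ containing
distinct nonzero elements $\lambda_1,\dots,\lambda_N$, and let
$W=\FF_2^N\oplus\FF^k$. Let $x_1,\dots,x_N$ be the coordinates of the
first summand. Let $y_1,\dots,y_k\in\Hom(W,\FF)=S^1\otimes\FF$ be the
projections onto the copies of $\FF$, and put
$$\ell_p=\sum_{a=1}^N\lambda_a^p\,x_a .$$
The forms $\ell_1,\dots,\ell_N$ are linearly independent, by the
Vandermonde determinant.

Fix an $\FF_2$-basis $\{\theta_\nu\}$ of $\FF$, with dual basis
$\{\theta_\nu^*\}$ for the trace form. This gives coordinates on $\FF^k$.
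Write
$$\ell_1y_i=\sum_\nu\theta_\nu\,q_{i\nu},\qquad
q_{i\nu}=\sum_ax_a\Tr(\theta_\nu^*\lambda_ay_i)\in S^2 .$$
Let the components of $q$ be the squares of all coordinates of $W$,
followed by the $q_{i\nu}$ in order of increasing $i$. Since $I$ contains
all squares of linear forms, the extension is Bockstein closed. We extend
scalars to $\FF$ and show that
$$\alpha=\ell_N\,y_1\cdots y_k$$
is nonzero on $E_{N+1}$ and is hit by $d_{N+1}$.

\smallskip
\emph{The class $\alpha$ is a boundary.} Put
$t_i=\sum_\nu\theta_\nu t_{i\nu}$ and extend $\tau$ linearly. Let $J$ be a
nonempty subset of $\{1,\dots,k\}$, and let $i>\max J$. The polynomials
$\tau(t_{J'})$ with $J'\subseteq J$ do not involve the coordinates of
$y_i$. So \eqref{eqn:tau} gives
$$\tau(t_Jt_i)=y_i\sum_a\lambda_a\,\pi_a\tau(t_J).$$
By induction, $\tau(t_J)=\ell_{|J|}\,y_J$, where
$y_J=\prod_{i\in J}y_i$.

Let $z_h=\sum_{|J|=h}y_J\,t_{J^c}$, where $J^c$ is the complement of $J$
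in $\{1,\dots,k\}$. Then
$$dz_{N-1}=\sum_{p=1}^N\binom{N-1+p}{p}\,\ell_p\,z_{N-1+p}.$$
Since $N$ is a power of $2$, the binomial coefficient is even for $0<p<N$
and odd for $p=N$. Hence $dz_{N-1}=\alpha$, and $z_{N-1}$ has degree $N$
in the letters.

\smallskip
\emph{The class $\alpha$ survives to $E_{N+1}$.} If it did not, it would
be the boundary of an element of degree less than $N$ in the letters. By
\eqref{eqn:d}, it would then lie in the ideal $\mathfrak b$ generated by
the $\tau(w)$ with $|w|<N$. We show that $\alpha\notin\mathfrak b$.

Let $\mathfrak x=(x_1,\dots,x_N)$. The Galois conjugates of $y_i$ form a
basis for the span of its coordinates over $\FF$. So there is an algebra
map
$$\psi:S\otimes\FF\to
\FF[x_1,\dots,x_N,Y_1,\dots,Y_k]/(\mathfrak x^2,Y_1^2,\dots,Y_k^2)$$
which fixes each $x_a$, sends $y_i$ to $Y_i$, and kills the other
conjugates of $y_i$. It kills the square of every linear form, and
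$\psi(\partial_aq_{i\nu})=\theta_\nu^*\lambda_aY_i$.

Suppose first that $w$ contains a letter $\xi$ other than the $t_{i\nu}$.
Every monomial of $c(\xi)$ then has a repeated variable. We claim that
$\tau(w)$ lies in the ideal generated by the squares of the coordinates.
If $\xi$ is the last letter, this follows from \eqref{eqn:tau} and the
divisibility of the $X_a$. Otherwise it follows by induction, because the
projections $\pi_a$ preserve monomial ideals. So $\psi\tau(w)=0$.

Now suppose that $w$ is a word in the $t_{i\nu}$. By \eqref{eqn:tau}, we
have $\tau(v)\in\mathfrak x$ for every nonempty subword $v$. A splitting
in \eqref{eqn:tau} which assigns a nonempty word to the $y$-variable
therefore contributes an element of $\mathfrak x^2$. By induction,
$$\tau(w)\equiv\sum_ax_a\prod_{t_{i\nu}\in w}\partial_aq_{i\nu}
\pmod{\mathfrak x^2}.$$
Hence $\psi\tau(w)$ is a multiple of $\ell_{|w|}$.

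We conclude that $\psi(\mathfrak b)\subseteq(\ell_1,\dots,\ell_{N-1})$.
This ideal does not contain $\psi(\alpha)=\ell_NY_1\cdots Y_k$. So
$\alpha\notin\mathfrak b$, and $d_{N+1}\ne0$ over $\FF$, hence also over
$\FF_2$.

\smallskip
Since $I\subseteq\mathfrak b$, the class $\alpha$ is nonzero in
$A\otimes\FF$, while its inflation is zero. So $A\to H^*(G,\FF_2)$ is not
injective. The ideal $I$ is closed under the Steenrod algebra, so the
zeroth column of the Eilenberg-Moore spectral sequence is
$$E_2^{0,*}=S\otimes_{H^*(K(V,2),\FF_2)}\FF_2=A .$$
Its edge homomorphism is inflation, which would be injective if the
spectral sequence collapsed at $E_2$. This completes the proof.
\end{proof}

\end{document}
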